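# Necessary and sufficient conditions for the Harnack and boundary Harnack inequalities for unimodal Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when an isotropic unimodal Lévy process satisfies the scale-invariant boundary Harnack principle in a given bounded Lipschitz set. The criterion involves only the Lévy characteristics and the classical harmonic measure of the set. We also characterize the scale-invariant Harnack inequality, and the validity of the boundary Harnack principle in all κ-fat sets. The results hold in every dimension, allow a Gaussian part, and assume no scaling condition.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$, $d\ge1$, with generator
$$\mathcal Lf(x)=\sigma^2\Delta f(x)+\mathrm{p.v.}\int (f(x+y)-f(x))\,\nu(|y|)\,dy .$$
We assume that $\nu$ is nonincreasing and not identically zero, and that $X$ is not compound Poisson. This covers every discontinuous subordinate Brownian motion with unbounded Laplace exponent. Write $\nu(y)=\nu(|y|)$ and
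$$K(r)=r^{-2}\Big(2d\sigma^2+\int_{|y|<r}|y|^2\nu(y)\,dy\Big),\qquad L(r)=\int_{|y|\ge r}\nu(y)\,dy,\qquad h=K+L .$$
All results concern small scales; "small" means below some fixed positive threshold.

Let $\tau_U=\inf\{t\ge0:X_t\notin U\}$. A Borel function $f:\mathbb R^d\to[0,\infty)$ is *regular harmonic* in $U$ if $f(x)=\mathbb E_xf(X_{\tau_U})$ on $U$. It is *harmonic* in $U$ if it is regular harmonic in every open $V\Subset U$. For open $D$, let $\mathcal H(D,Q,r)$ be the class of such $f$ that are regular harmonic in $D\cap B(Q,r)$ and vanish on $B(Q,r)\setminus D$.

* **HI:** there is $C$ such that $f(x)\le Cf(y)$ for all small $r$, all $f$ harmonic in $B(Q,2r)$, and $x,y\in B(Q,r)$.
* **BHP($D$):** there are $C$ and $\vartheta\in(0,\frac12]$ such that $f(x)g(y)\le Cf(y)g(x)$ for all small $r$, all $Q\in\partial D$, $f,g\in\mathcal H(D,Q,2r)$, and $x,y\in D\cap B(Q,\vartheta r)$.

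### Previous results

Kim, Song and Vondraček [KSV, Theorems 4.7 and 4.22] proved HI, and BHP in κ-fat sets, for a class of subordinate Brownian motions. The Laplace exponent there is a complete Bernstein function comparable at infinity to $\lambda^{\alpha/2}\ell(\lambda)$, with $0<\alpha<2$ and $\ell$ slowly varying.

BHP was later extended to arbitrary open sets and to more processes [KSV2, KM2, BKK, GK]. The most general such theorem we know is due to Cao and Chen [CC]. In our setting its hypotheses amount to condition (J) below and $\limsup_{r\to0}K/L<\infty$. Grzywny and Kwaśnicki [GK] suggested that BHP should hold for a wider class of unimodal processes in Lipschitz domains.

Chen and Wang [CW] gave an abstract criterion for BHP for a class of Hunt processes. They applied it to subordinate Brownian motions with a Gaussian part and a regular Lévy density. For these, BHP holds in Lipschitz domains with interior cones of half-angle greater than $\arccos(1/\sqrt d)$, and fails in circular cones of at most that half-angle. The same threshold occurs in [AS] and [E].

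Sufficient conditions for HI are given in [KM1, G, GK, M], and counterexamples in [GK, MM, M]. The problem of finding a necessary and sufficient condition, already for subordinate Brownian motions, is posed in [MM] and left open in [M].

### New results

Consider the inequality
$$\nu(s)\le C\nu(s+r)\quad\text{for all }s\ge r, \tag{1.1}$$
and the following conditions, in which $a>0$ and $C$ is independent of $r$.

* **(J)** Inequality (1.1) holds for all small $r$.
* **(J$_a$)** Inequality (1.1) holds for all small $r$ with $K(r)\le aL(r)$.
* **(C$_a$)** $K(r)\le Cr^d\nu(r)$ for all small $r$ with $K(r)=aL(r)$.

A nonempty open set $D\ne\mathbb R^d$ is *Lipschitz* if there are $R_0,\Lambda$ with the following property. At each $Q\in\partial D$ there are orthonormal coordinates centred at $Q$ in which $D$ coincides in $B(Q,R_0)$ with $\{y_d>F(y')\}$, where $F$ is $\Lambda$-Lipschitz. Put $A_\rho=A_\rho(Q)=Q+\frac\rho4e_d$ and $\delta(y)=\operatorname{dist}(y,D^c)$. Let $\omega_{Q,r}(x)$ be the probability that *Brownian motion* started at $x$ leaves $D\cap B(Q,r)$ at a point of $D$.

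* **(G$_D$)** There are $\varepsilon,c>0$ and $\gamma<2$ such that
$$\omega_{Q,r}(A_\rho)\ge c(\rho/r)^\gamma \tag{1.2}$$
for all $Q\in\partial D$ and all small $0<\rho\le r$ for which $L\le\varepsilon K$ throughout $[\rho,r]$.

Call $D$ *subquadratic* if (1.2) holds without the restriction involving $K$ and $L$.

**Theorem A.** *Let $D$ be a Lipschitz set contained in a half-space, for example a bounded one. Then*
$$\mathrm{BHP}(D)\iff \mathrm{(J)},\ (\mathrm C_1)\text{ and }(\mathrm G_D).$$
*These three conditions are sufficient in every Lipschitz set. Under them there is $M_D$ such that, for small $r$, $Q\in\partial D$ and $f\in\mathcal H(D,Q,M_Dr)$,*
$$f(x)\asymp f(A_r)\,h(r)\,\mathbb E_x\tau_{D\cap B(Q,r)},\qquad x\in D\cap B(Q,r/2). \tag{1.3}$$

**Theorem B.** *HI holds if and only if (J$_a$) and (C$_a$) hold for some $a>0$. In that case (C$_a$) holds for every $a>0$.*

**Corollary C.**

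1. *The following are equivalent: BHP in a half-space; BHP in every subquadratic Lipschitz set; (J) and (C$_1$); (J) and HI.*
2. *If (J) holds and $K/L\to\infty$ at $0$, then BHP holds in a Lipschitz set if and only if the set is subquadratic.*
3. *BHP holds in all κ-fat sets if and only if (J) holds and $\limsup_{r\to0}K/L<\infty$. For $d\ge2$ this is also equivalent to BHP in a single circular cone of half-angle at most $\arccos(1/\sqrt d)$.*

Part 3 gives the exact range of validity of [KSV, Theorem 4.22]. Its sufficiency half is due to [CC]; the converse is new. Theorem A settles what happens outside that range, including when $K/L$ oscillates between $0$ and $\infty$.

We use three known devices. These are the two Meyer decompositions of the jumps employed in [M], the weighted supremum argument used for nonlocal equations in [CS], and the factorization of harmonic functions through mean exit times from [BKuK]. The main new tools are a one-step inequality valid for all unimodal processes (Lemma 3.1) and the transfer of a Brownian barrier to $X$ (Section 5).

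## 2. Preliminaries

Write $B_r=B(0,r)$. Constants in $\lesssim$ and $\asymp$ do not depend on radii, centres or harmonic functions. They do not depend on an auxiliary parameter $n$ until it has been fixed.

The functions $K>0$ and $L$ are continuous. The functions $r^2K$ and $r^2h$ are nondecreasing, while $r^{-d}K$, $L$ and $h$ are nonincreasing. Also $r^d\nu(r)\lesssim K(r)$. In particular $K(2r)\asymp K(r)$ and $h(2r)\asymp h(r)$. Under (J), $L(r)-L(2r)\lesssim r^d\nu(3r)\lesssim L(2r)$, so
$$L(2r)\asymp L(r)\quad\text{for small }r. \tag{2.1}$$

The next estimates hold with constants depending only on $d$; see [P] and [BGR, Section 2]. Here $e$ is a unit vector.
$$\mathbb E_0\tau_{B_r}\asymp\sup_x\mathbb E_x\tau_{B_r}\asymp 1/h(r), \tag{2.2}$$
$$\mathbb P_x(X_{\tau_U}\notin B(Q,r))\lesssim h(r)\,\mathbb E_x\tau_U\qquad(U\subset B(Q,r),\ x\in B(Q,r/2)), \tag{2.3}$$
$$\mathbb E_x\tau_{\{0<y\cdot e<r\}}\lesssim\big(h(x\cdot e)h(r)\big)^{-1/2}\qquad(0<x\cdot e<r). \tag{2.4}$$
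We use the Lévy system formula freely. In particular, if $E$ is at positive distance from $U\ni x$, then
$$\mathbb P_x(X_{\tau_U}\in E)=\mathbb E_x\int_0^{\tau_U}\int_E\nu(z-X_s)\,dz\,ds.$$

Let $f\in\mathcal H(D,Q,R)$ and $\tau=\tau_{D\cap B(Q,R)}$. The strong Markov property gives
$$f(x)\le\mathbb E_xf(X_S)\quad\text{for stopping times }S\le\tau_{B(Q,R)}, \tag{2.5}$$
with equality if $S\le\tau$. Moreover, $f$ is the increasing limit of the bounded functions $\mathbb E_x(f\wedge n)(X_\tau)$, which lie in the same class. We may therefore assume $f$ bounded when proving our estimates.

### Removing large jumps

Fix a small $\rho$. Let $Y$ be $X$ with its jumps of size at least $\rho$ removed, and let $T$ be the time of the first such jump. Then $T$ is exponential with rate $L(\rho)$ and independent of $Y$, and $X=Y$ before $T$. The process $Y$ is a martingale with $\mathbb E_0|Y_t|^2=t\rho^2K(\rho)$. Doob's inequality and the law of the first large jump give
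$$\mathbb P_x(\tau_{B(x,R)}<T)\le\frac{\rho^2K(\rho)}{R^2L(\rho)},\qquad \mathbb P_x(X_T\in E)\le\frac{|E|\,\nu(\rho)}{L(\rho)}. \tag{2.6}$$
Splitting according to whether $\tau_{B(x,\rho)}<T$, we obtain for $m\ge1$
$$\mathbb P_x\big(X_{\tau_{B(x,\rho)}}\in B(x,m\rho)\big)\lesssim m^dK(\rho)/L(\rho). \tag{2.7}$$

By [W], $X$ and $Y$ have radial nonincreasing transition densities. Nonnegative radial nonincreasing functions are preserved by convolutions, products and monotone limits. Discretizing time dyadically therefore shows that
$$x\mapsto\mathbb P_x\big(X_t\in B_\rho,\ \sup_{s\le t}|X_s|\le R\big) \tag{2.8}$$
is radial and nonincreasing. The same holds for the density of $\mathbb P_0(Y_t\in dy,\ \sup_{s\le t}|Y_s|\le R)$.

**Lemma 2.1.** *There are $b,c_0\in(0,\frac12]$ and $M_0$, depending only on $d$, with the following property. For $t=1/K(\rho)$, the density $q$ of $\mathbb P_0(Y_t\in dy,\ \sup_{s\le t}|Y_s|\le M_0\rho)$ satisfies*
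$$\int_{|y|\ge b\rho}q\ge c_0,\qquad q\lesssim\rho^{-d}\text{ off }B_{b\rho},\qquad q\gtrsim\rho^{-d}\text{ on }B_{b\rho}.$$

*Proof.* A coordinate of $Y_t$ has variance $v=\rho^2/d$ and fourth moment at most $3v^2+\rho^2v$. By the Paley–Zygmund inequality, $\mathbb P_0(|Y_t|\ge b\rho)\ge2c_0$ with $b=1/(2\sqrt d)$ and $c_0=1/(4d+12)$. Doob's inequality with $M_0=c_0^{-1/2}$ gives the first claim. The other two follow because $q$ is radial, nonincreasing, of mass at most one, and supported in $\overline B_{M_0\rho}$. ∎

In the local coordinates of a Lipschitz set, put $\Gamma=\{v:v_d>(1+\Lambda)|v'|\}$.

**Lemma 2.2.** *Let $D$ be Lipschitz, $Q\in\partial D$, $\rho\le r$ small, and $U=D\cap B(Q,2r)$. Let $y\in U$ satisfy $y_d-F(y')\ge(1+\Lambda)\rho$. Then, with $c=c(d,\Lambda)>0$,*
$$\mathbb P_y(X_{\tau_U}\notin B(Q,2r))\ge c^{7r/\rho},$$
$$\mathbb P_y(X_{\tau_U}\notin B(Q,2r),\ \tau_U<T)\ge\big(ce^{-4L(\rho)/K(\rho)}\big)^{7r/\rho}.$$
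*The same holds for $D=\mathbb R^d$, any $Q$, and any $y\in U$.*

*Proof.* Let $X$ successively exit balls of radius $\rho$ centred at its current position. By isotropy, each displacement lies in $\Gamma$ with probability $c$. While this happens, the balls stay above the graph of $F$ and the last coordinate gains at least $\rho/\sqrt2$ per step. At most $7r/\rho$ steps are needed to leave $B(Q,2r)$.

The mean exit time of $Y$ from such a ball is at most $4/K(\rho)$. By Jensen's inequality, a step involves no large jump with probability at least $e^{-4L(\rho)/K(\rho)}$. This event is rotation invariant, which gives the second bound. ∎

## 3. Local estimates and sufficiency in Theorem B

In this section $D$ is any open set, possibly $\mathbb R^d$, and $Q$ is any point. Put
$$\Phi_\rho f(y)=\int_{|z-y|\ge\rho}f(z)\nu(z-y)\,dz,\qquad I_rf=\int f(z)\,\nu(|z-Q|\vee r)\,dz .$$

**Lemma 3.1.** *Let $M\ge M_0+2$, let $f\in\mathcal H(D,Q,2r)$ be bounded, and let $B=B(x,M\rho)\subset B(Q,2r)$. Then*
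$$f(x)\le(1-c_0)\sup_Bf+C\rho^{-d}\int_Bf+\frac2{h(\rho)}\sup_B\Phi_\rho f. \tag{3.1}$$
*If also $K(\rho)\le aL(\rho)$ and $(M-2)^2\ge2a$, then*
$$f(x)\le\tfrac12\sup_Bf+\frac1{L(\rho)}\sup_B\Phi_\rho f. \tag{3.2}$$

*Proof.* Let $S'=\inf\{s:|Y_s-x|>(M-2)\rho\}$ and $t=1/K(\rho)$. Then $Y_s\in B$ for $s\le S'$. Apply (2.5) with $S=t\wedge S'\wedge T$.

The event $\{S=T\}$ contributes $\mathbb E_x\int_0^S\Phi_\rho f(X_s)\,ds$, and
$$\mathbb E_xS\le\min(1/K(\rho),1/L(\rho))\le2/h(\rho).$$
The event $\{S<T\}$ contributes at most
$$\mathbb E_xf(Y_{t\wedge S'})\le(1-c_0)\sup_Bf+\int_{|y|\ge b\rho}f(x+y)q(y)\,dy .$$
Lemma 2.1 gives (3.1). For (3.2), take $S=S'\wedge T$ and note that $\mathbb P_x(S'<T)\le\frac12$ by (2.6). ∎

**Lemma 3.2.** *Let $f\ge0$ be bounded on $B(Q,2r)$ and put $\ell(x)=2r-|x-Q|$. Let $\theta<1$ and $\eta_0\le1/M$. Suppose that*
$$f(x)\le\theta\sup_{B(x,M\rho)}f+(r/\rho)^NH\qquad\text{whenever }0<\rho\le\eta_0\ell(x).$$
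*Then $\sup_{B(Q,3r/2)}f\le C(\theta,M,N,\eta_0)H$.*

*Proof.* Let $m=\sup_{B(Q,2r)}\ell^Nf$. Taking $\rho=\eta\ell(x)$ gives $m\le\theta(1-M\eta)^{-N}m+(r/\eta)^NH$. Choose $\eta$ so small that the first coefficient is less than one. ∎

**Lemma 3.3.** *If $f$ is regular harmonic in $B(Q,(M_0+2)R)$, then*
$$\sup_{B(Q,bR/2)}f\le C(d)\,e^{L(R)/K(R)}f(Q).$$

*Proof.* We first show that, if $f$ is regular harmonic in $B(y,6\rho)$, then
$$\Phi_\rho f(y)\lesssim h(\rho)\rho^{-d}\int_{B(y,6\rho)}f. \tag{3.3}$$
The part of $\Phi_\rho f(y)$ with $|z-y|<6\rho$ is controlled by $\nu(\rho)\lesssim\rho^{-d}h(\rho)$. For $w\in B(y,3\rho)$, exiting $B(w,\rho)$ gives
$$h(\rho)f(w)\gtrsim\int_{|z-y|\ge6\rho}f(z)\nu(|z-w|+\rho)\,dz .$$
For each such $z$, we have $|z-w|+\rho\le|z-y|$ for all $w$ in the ball of radius $\rho$ centred at $y+2\rho(z-y)/|z-y|$. Integrating over $w$ proves (3.3).

Now (3.1), (3.3) and Lemma 3.2 with $2r=bR$ give
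$$\sup_{B(Q,bR/2)}f\lesssim R^{-d}\int_{B(Q,bR)}f.$$
Finally, use the stopping time from the proof of (3.1) with $\rho=R$. Equality in (2.5) and Lemma 2.1 give
$$f(Q)\ge e^{-L(R)/K(R)}\int f(Q+y)q(y)\,dy\gtrsim e^{-L(R)/K(R)}R^{-d}\int_{B(Q,bR)}f.\qquad∎$$

If (1.1) holds at $r$, then $\nu(|z-y|\vee r)\asymp\nu(|z-Q|\vee r)$ for $y\in B(Q,2r)$ and all $z$. Consequently
$$\Phi_\rho f(y)\lesssim\frac{\nu(\rho)}{\nu(r)}I_rf\qquad(\rho\le r,\ y\in B(Q,2r)). \tag{3.4}$$

**Lemma 3.4.** *Let $r$ be small, $f\in\mathcal H(D,Q,2r)$ and $U=D\cap B(Q,r)$. The following hold with constants independent of $D$.*

*(a) If (1.1) holds at $r$, then $f(x)\gtrsim\mathbb E_x\tau_U\,I_rf$ on $U$.*

*(b) If (J$_a$) and (C$_a$) hold and $K(r)\le aL(r)$, then $\sup_{B(Q,3r/2)}f\lesssim I_rf/h(r)$.*

*(c) Under (J), $f(x)\lesssim\mathbb E_x\tau_U\big(h(r)\sup_{B(Q,3r/2)}f+I_rf\big)$ on $D\cap B(Q,r/2)$.*

*Proof.* (a) Write $X$ as an independent sum in which one summand is compound Poisson with Lévy density $\nu(|y|\vee r)$. Its rate $\lambda$ satisfies $\lambda\lesssim h(r)$. Let $T'$ be its first jump time and $S=T'\wedge\tau_U$. The compensation formula gives
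$$f(x)\ge\mathbb E_x[f(X_{T'});T'\le\tau_U]\gtrsim\mathbb E_xS\cdot I_rf,\qquad\mathbb P_x(T'\le\tau_U)=\lambda\mathbb E_xS .$$
By (2.2), $\mathbb E_x\tau_U\le\mathbb E_xS\,(1+\lambda\sup_y\mathbb E_y\tau_U)\lesssim\mathbb E_xS$.

(b) Let $r_*=\sup\{\rho\le r:K(\rho)\ge aL(\rho)\}$, with $\sup\emptyset=0$. For positive $\rho\in[r_*,r]$ we have $K(\rho)\le aL(\rho)$. Iterating (J$_a$) gives $\nu(\rho)\lesssim(r/\rho)^N\nu(r)$ on this range, for some $N$. Also $L(\rho)\ge L(r)\gtrsim h(r)$. By (3.4), the last term of (3.2) is $\lesssim(r/\rho)^NI_rf/h(r)$.

If $\rho<r_*$, use (3.1) instead. Its last two terms are $\lesssim\rho^{-d}I_rf/\nu(r)$. Since $K(r_*)=aL(r_*)$, condition (C$_a$) yields
$$\rho^{-d}\lesssim\Big(\frac{r_*}\rho\Big)^d\frac{\nu(r_*)}{h(r_*)}\lesssim\Big(\frac r\rho\Big)^{d+N}\frac{\nu(r)}{h(r)} .$$
Lemma 3.2 now applies with $\theta=1-c_0$ and $H=CI_rf/h(r)$.

(c) Split $\mathbb E_xf(X_{\tau_U})$ according to whether $X_{\tau_U}\in B(Q,3r/2)$. Use (2.3) for the first part. For the second, use the Lévy system formula and (3.4) with $\rho=r/2$. ∎

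**Proof of sufficiency in Theorem B.** Let $f$ be regular harmonic in $B(Q,(M_0+2)R)$ with $R$ small. Then $\sup_{B(Q,bR/2)}f\lesssim f(Q)$. This follows from Lemma 3.3 if $K(R)\ge aL(R)$, and from Lemma 3.4(a),(b) with $D=\mathbb R^d$ otherwise. Taking $R=r/(2M_0+4)$ and chaining along a segment gives HI. ∎

## 4. Necessity of the conditions on the process

**Proposition 4.1.** *If HI holds, or if BHP($D$) holds for some Lipschitz set $D$, then (C$_a$) holds for every $a>0$.*

*Proof.* In the first case take $D=\mathbb R^d$, $Q=0$ and $\Lambda=0$; HI implies the inequality defining BHP at $Q$. In the second case fix $Q\in\partial D$.

Let $K(\rho)=aL(\rho)$ and $r=n\rho$, where $n$ is a large constant chosen below and $\rho$ is small. Put $\eta=|B_{4r}|\nu(\rho)/L(\rho)$. We must bound $\eta$ from below, so we may assume $\eta\le\frac12$. With $U=D\cap B(Q,2r)$, define two members of $\mathcal H(D,Q,2r)$:
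$$f(x)=\mathbb P_x\big(X_{\tau_U}\in B(Q,3r)\setminus B(Q,2r)\big),\qquad g(x)=\mathbb P_x\big(X_{\tau_U}\notin B(Q,2r)\big).$$
Let $y=Q+(1+\Lambda)\rho e_d$. Since $L(4r)\ge(1-\eta)L(\rho)$,
$$g(y)\ge L(4r)\,\mathbb E_y\tau_{B(y,\rho)}\gtrsim1 .$$
As $g\le1$, BHP gives $f\le C_1f(y)$ on $B(Q,\vartheta r)$, with $C_1$ independent of $n$.

Apply (2.5) with $S=T\wedge\tau_{B(y,\vartheta r/2)}$. For large $n$, we have $X_S\in B(Q,\vartheta r)$ on $\{S<T\}$. Since $f\le\mathbf 1_{B(Q,3r)}$, (2.6) gives
$$f(y)\le\frac{4aC_1}{(\vartheta n)^2}f(y)+\eta .$$
Fix $n$ so large that $f(y)\le2\eta$. The second bound of Lemma 2.2 gives $f(y)\ge(ce^{-4/a})^{7n}$. Hence $\rho^d\nu(\rho)\gtrsim L(\rho)=K(\rho)/a$. ∎

**Proposition 4.2.** *HI implies (J$_a$) for all sufficiently small $a$.*

*Proof.* Let $r$ be small with $K(r)\le aL(r)$. Constants in this proof do not depend on $a$.

*Step 1: $\nu(r)\le C_1\nu(12r)$.* Put $\rho=r/7$, so that $K(\rho)\le49aL(\rho)$. Let $u(x)$ be the expected time spent in $B_\rho$ before leaving $\overline B_{26r}$. This function is bounded, radial and nonincreasing by (2.8), and harmonic in $\{\rho<|x|<26r\}$. Write $u(s)$ for its profile and $m=\int_{B_{2\rho}}u>0$.

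Exit from $B(x,\rho)$, first with $|x|=4\rho$ and then with $|x|=13r$. Using (2.7) in the second case, we get
$$u(2\rho)\ge u(4\rho)\gtrsim\frac{m\nu(r)}{h(\rho)},\qquad u(13r)\lesssim\frac{m\nu(12r)}{h(\rho)}+a\,u(2\rho).$$
A Harnack chain gives $u(2\rho)\lesssim u(13r)$. For small $a$ the last term can be absorbed, and the claim follows.

*Step 2.* Put $\nu_k=\nu(kr)$. For $k\ge12$ and a unit vector $e$, let
$$f(x)=|B_r|^{-1}\mathbb P_x\big(X_{\tau_{B_{10r}}}\in B(kre,r)\big).$$
On $B_{10r}$ we have $h(r)f\lesssim\nu_{k-11}$. Exiting $B(\pm4re,r)$ and using (2.7) gives
$$h(r)f(4re)\gtrsim\nu_k,\qquad h(r)f(-4re)\lesssim\nu_{k+1}+a\nu_{k-11}.$$
By HI, $\nu_k\le C_2(\nu_{k+1}+a\nu_{k-11})$.

Let $C_3=\max(C_1,2C_2)$, and take $a$ so small that $aC_2C_3^{11}\le\frac12$. We claim that $\nu_k\le C_3\nu_{k+1}$ for all $k\ge1$. For $k\le11$ this is Step 1. For $k\ge12$, the induction hypothesis gives $\nu_{k-11}\le C_3^{11}\nu_k$, and hence $\nu_k\le2C_2\nu_{k+1}$. By monotonicity, (1.1) holds with $C=C_3^2$. ∎

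This completes the proof of Theorem B.

**Proposition 4.3.** *If a Lipschitz set $D$ lies in a half-space, then BHP($D$) implies (J).*

*Proof.* After a translation, there is a unit vector $e$ such that $\pi(y)=y\cdot e$ is positive on $D$ and $\inf_D\pi=0$. Let $r=nt$, where $n>6/\vartheta$ is chosen below and $t$ is small. There is a boundary point with $\pi<t$. Hence $D\cap\{\pi<2t\}$ contains a ball $B(w,\kappa t)$ with $\kappa=\kappa(\Lambda)\le1$.

Given $s\ge4r$, set
$$z=w-(\pi(w)+s)e,\qquad U=D\cap\{\pi<4r\},\qquad\Sigma=D\cap\{\pi\le6t\},$$
$$f(y)=|B_t|^{-1}\mathbb P_y(X_{\tau_U}\in B(z,t)),\qquad m=\sup_\Sigma f<\infty .$$
Exiting $B(w,\kappa t)$ shows that
$$m\gtrsim\nu(s+4t)/h(t). \tag{4.1}$$
Let $S=\tau_{U\setminus\Sigma}$ and $p(y)=\mathbb P_y(X_S\in\Sigma)$. The distance between $U\setminus\Sigma$ and $B(z,t)$ is at least $s+5t$. By (2.4),
$$f(y)\le C\nu(s+5t)/h(r)+m\,p(y),\qquad y\in U. \tag{4.2}$$

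Choose $x\in\Sigma$ with $f(x)\ge m/2$, and $Q\in\partial D$ on the ray from $x$ in direction $-e$. Then $|x-Q|\le6t$ and $f\in\mathcal H(D,Q,2r)$. Put
$$g(y)=\mathbb P_y(X_{\tau_{D\cap B(Q,2r)}}\notin B(Q,2r)),\qquad H=h(t)/h(r).$$
By (2.3) and (2.4),
$$g(x)\lesssim H^{-1/2}. \tag{4.3}$$
By Lemma 2.2, $g\gtrsim1$ on a ball $B'\subset D\cap B(Q,\vartheta r)$ of radius comparable to $r$.

Next we find a point of $B'$ where $p$ is small. Let $G$ be the Green operator of the symmetric process $\pi(X)$ killed outside $(-r,5r)$. After reaching $\Sigma$, this process spends mean time $\gtrsim1/h(t)$ in $(-t,7t)$. Thus $p(y)\lesssim h(t)\,G\mathbf 1_{(-t,7t)}(\pi(y))$. By the symmetry of $G$ and (2.4),
$$\int G\mathbf 1_{(-t,7t)}=\int_{-t}^{7t}G1\lesssim t/h(r).$$
Averaging over $B'$, we find $y\in B'$ with $p(y)\lesssim\min(1,H/n)\le(H/n)^{1/2}$.

Now BHP, (4.2) and (4.3) give
$$m\lesssim f(y)g(x)\lesssim\nu(s+5t)/h(r)+m\,n^{-1/2}.$$
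Fix $n$ large enough to absorb the last term. Since $H\le n^2$, (4.1) gives $\nu(s+4t)\lesssim\nu(s+5t)$. Thus $\nu(s)\lesssim\nu(s+t)$ for all small $t$ and all $s\ge(4n+4)t$. Iterating $4n+4$ times gives (J). ∎

## 5. Sufficiency in Theorem A

Let $D$ be Lipschitz and let $Z$ be Brownian motion with generator $\Delta$. For $Q\in\partial D$ write $\omega_\rho=\omega_{Q,\rho}$, and let $s_\rho(x)$ be the mean exit time of $Z$ from $D\cap B(Q,\rho)$.

We need some classical facts (see [JK]), with constants depending only on $d$ and $\Lambda$. There is $\vartheta_0\in(0,\frac12)$ such that, for small $\rho\le R$ and $x\in D\cap B(Q,\vartheta_0\rho)$,
$$\omega_R(x)\asymp\omega_\rho(x)\,\omega_R(A_\rho),\qquad s_{2\rho}(x)-s_\rho(x)\asymp\rho^2\omega_\rho(x). \tag{5.1}$$
Indeed, $\omega_R$, $\omega_\rho$ and $s_{2\rho}-s_\rho$ are classical harmonic functions in $D\cap B(Q,\rho)$ that vanish on $\partial D$. At $A_\rho$ the last two are comparable to $1$ and $\rho^2$. So (5.1) follows from the classical Harnack and boundary Harnack inequalities. We also use the following facts:

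* $\omega_R(A_\rho)\asymp\omega_R(A_{\rho/2})$;
* $\omega_\rho(x)\gtrsim1$ if $x\in B(Q,\rho)$ and $\delta(x)\gtrsim\rho$;
* $\omega_\rho\lesssim(\delta/\rho)^\beta$ on $D\cap B(Q,\rho/2)$, for some $\beta>0$.

Assume (J), (C$_1$) and (G$_D$). By Theorem B, HI holds, and (C$_a$) holds for every $a$. It suffices to prove (1.3), which implies BHP($D$) with $\vartheta=1/M_D$. Let $f\in\mathcal H(D,Q,M_Dr)$ and $U=D\cap B(Q,r)$. If $M_D=M_D(\Lambda)$ is large, Harnack chains give, for some $N$,
$$(\delta(y)/r)^Nf(A_r)\lesssim f(y)\lesssim(r/\delta(y))^Nf(A_r),\qquad y\in D\cap B(Q,3r). \tag{5.2}$$

### Step 1: the upper bound

Lemma 3.4(a) at $A_r$ gives $I_rf\lesssim h(r)f(A_r)$. By (J) and (3.4), after increasing $N$, the last term of (3.1) is $\lesssim(r/\rho)^Nf(A_r)$.

For the ball $B$ in (3.1), the set $B\cap\{0<\delta<\eta\rho\}$ has measure $\lesssim\eta\rho^d$. Hence (5.2) gives
$$\rho^{-d}\int_Bf\lesssim\eta\sup_Bf+\Big(\frac r{\eta\rho}\Big)^Nf(A_r).$$
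Fix $\eta$ small and apply Lemma 3.2 with $\theta=1-c_0/2$. This yields $\sup_{B(Q,3r/2)}f\lesssim f(A_r)$. Lemma 3.4(c) now gives the upper bound in (1.3).

### Step 2: reduction of the lower bound

Let $\varepsilon,\gamma$ be as in (G$_D$). Choose $C_2=C_2(\Lambda)\ge1$ such that
$$\delta(x+v)>|v|/C_2\qquad(x\in U,\ v\in\Gamma\cap B_r). \tag{5.3}$$
Put $n=12C_2$. By (2.1), we can fix $a\ge1$ such that $K(r)>aL(r)$ implies $L<\varepsilon K$ on $[r/n,nr]$.

If $K(r)\le aL(r)$, the lower bound in (1.3) follows from Lemma 3.4(a),(b). So assume $K(r)>aL(r)$, and put
$$r_*=\sup\{\rho\le r:L(\rho)\ge\varepsilon K(\rho)\}\le r/n,\qquad D_*=\{y:\delta(y)>r_*\},$$
again with $\sup\emptyset=0$. Then $L\le\varepsilon K$ at all positive radii in $[r_*,12r]$. If $r_*>0$, condition (C$_{1/\varepsilon}$) gives
$$K(r_*)\lesssim r_*^d\nu(r_*). \tag{5.4}$$

### Step 3: a Brownian barrier

Let $w(x)$ be the expected time that $Z$ spends in $D_*$ before leaving $D\cap B(Q,6r)$. We claim that
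$$w\le C_1r^2\omega_{Q,6r}\quad\text{on }D\cap B(Q,3r). \tag{5.5}$$
Put $R=12r$. If $\delta(x)\ge\vartheta_0R$, then $\omega_{Q,6r}(x)\gtrsim1$ and the claim is clear. Otherwise let $Q'$ be a boundary point nearest to $x$, so that $B(Q,6r)\subset B(Q',R)$. Let $\rho_j=2^{-j}R$, and let $J$ be the largest $j$ with $\delta(x)<\vartheta_0\rho_j$.

Split the path of $Z$ at its exit times from the sets $D\cap B(Q',\rho_j)$, $j\le J$. The initial piece has mean duration $\lesssim\rho_J^2\lesssim\rho_J^2\omega_{Q',\rho_J}(x)$. The other pieces are estimated by (5.1). A piece contained in $B(Q',r_*)$ does not meet $D_*$. Therefore, by (5.1) and (G$_D$),
$$w(x)\lesssim\sum_{\substack{0\le j\le J\\2\rho_j>r_*}}\rho_j^2\,\omega_{Q',\rho_j}(x)\lesssim\omega_{Q',R}(x)\sum_{j\ge0}\rho_j^2\Big(\frac R{\rho_j}\Big)^\gamma\lesssim r^2\omega_{Q,6r}(x).$$
This proves (5.5).

On $B(Q,3r)$, define $W=C_1r^2\omega_{Q,6r}-w$ in $D$ and $W=0$ off $D$. Then $W$ is continuous, and
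$$0\le W\lesssim r^2(\delta/r)^\beta. \tag{5.6}$$
In $D\cap B(Q,3r)$ we have $\Delta W=\mathbf 1_{D_*}$. Since $W$ is nonnegative and vanishes off $D$, it is subharmonic in the whole ball. Hence $\Delta W\ge\mathbf 1_{D_*}$ as measures on $B(Q,3r)$.

Multiply $W$ by a continuous cutoff with values in $[0,1]$ that equals $1$ on $B(Q,5r/2)$ and has compact support in $B(Q,3r)$. We keep the name $W$.

### Step 4: transfer of the barrier to $X$

Let $k_s(dv)=G_{B_s}(0,v)\,dv$, where $G_{B_s}$ is the Green function of $Z$ in $B_s$. This radial measure has mass $s^2/(2d)$. For smooth $\varphi$, the mean of $\varphi$ over $\partial B(x,s)$ minus $\varphi(x)$ equals $\int\Delta\varphi(x+v)\,k_s(dv)$. Put
$$k=\sigma^2\delta_0+\int_{|y|<r}k_{|y|}\,\nu(y)\,dy ,$$
where $\delta_0$ is the unit mass at $0$. This is a radial measure on $B_r$ of mass $r^2K(r)/(2d)$. For $0\le\varphi\in C_c^\infty$,
$$\mathcal L\varphi(x)\ge\int\Delta\varphi(x+v)\,k(dv)-L(r)\varphi(x). \tag{5.7}$$

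We claim that, for some $c_1>0$,
$$k(D_*-x)\ge3c_1r^2h(r),\qquad x\in U. \tag{5.8}$$
Recall that $h(r)\le2K(r)$. If $r_*=0$, then $D_*-x$ contains $\{0\}\cup(\Gamma\cap B_r)$, which carries a fixed fraction of $k$.

If $r_*>0$, put $t=2C_2r_*\le r/2$. By scaling, $k_s(\Gamma\setminus B_{s/2})\gtrsim s^2$. So (5.3) gives
$$k(D_*-x)\gtrsim\int_{t\le|y|<r}|y|^2\nu(y)\,dy=r^2K(r)-t^2K(t).$$
By (5.4) and (J),
$$t^2K(t)\lesssim r_*^{d+2}\nu(r_*)\lesssim\int_{t\le|y|<2t}|y|^2\nu(y)\,dy\le r^2K(r)-t^2K(t).$$
Together these prove (5.8).

Apply Dynkin's formula and (5.7) to mollifications of $W$. On $B(Q,2r)$ their Laplacians are nonnegative, with lower limit at least $\mathbf 1_{D_*}$, because $D_*$ is open. By Fatou's lemma, for every open $V\subset U$,
$$\mathbb E_xW(X_{\tau_V})\ge\mathbb E_x\int_0^{\tau_V}\big(3c_1r^2h(r)-L(r)W(X_s)\big)\,ds. \tag{5.9}$$

### Step 5: conclusion

Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $B(Q,r/2)$, $\zeta=1$ off $B(Q,r)$, and $|\mathcal L\zeta|\le C_3h(r)$, where $C_3\ge1$. Put
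$$\eta=c_1/C_3,\qquad E=\{W\ge\eta r^2\},\qquad V=U\setminus E.$$
For $x\in D\cap B(Q,r/2)$, (5.9) and Dynkin's formula for $\zeta$ give
$$c_1r^2h(r)\,\mathbb E_x\tau_V\le\mathbb E_x(W-\eta r^2\zeta)(X_{\tau_V}).$$
Outside $V\cup E$ we have $W-\eta r^2\zeta\le0$, since such a point lies outside $D$ or outside $B(Q,r)$. Hence $h(r)\mathbb E_x\tau_V\lesssim p$, where $p=\mathbb P_x(X_{\tau_V}\in E)$. By the strong Markov property and (2.2),
$$\mathbb E_x\tau_U\le\mathbb E_x\tau_V+Cp/h(r)\lesssim p/h(r).$$
By (5.6), $\delta\gtrsim r$ on $E$, so $f\gtrsim f(A_r)$ on $E$ by (5.2). Therefore
$$f(x)\gtrsim p\,f(A_r)\gtrsim f(A_r)h(r)\mathbb E_x\tau_U .$$
This proves (1.3). ∎

## 6. Necessity of the geometric condition

Together with Propositions 4.1 and 4.3, the next result completes the proof of Theorem A.

**Proposition 6.1.** *For every Lipschitz set $D$, (J) and BHP($D$) imply (G$_D$).*

*Proof.* Let $Q\in\partial D$ and $U=D\cap B(Q,2r)$. Put
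$$f(x)=\mathbb P_x(X_{\tau_U}\notin B(Q,4r)),\qquad g(x)=\mathbb P_x(X_{\tau_U}\notin B(Q,2r)).$$
On $U$, the function $f$ lies between $L(6r)\mathbb E_x\tau_U$ and $L(2r)\mathbb E_x\tau_U$. Also $g(A_{\vartheta r})\gtrsim1$ by Lemma 2.2. So BHP, (2.1) and (2.2) give
$$h(r)\mathbb E_x\tau_U\lesssim g(x),\qquad x\in D\cap B(Q,\vartheta r). \tag{6.1}$$

*Step 1: passage to Brownian motion.* We show that, for these $x$,
$$s_{2r}(x)\le C_1r^2\big(\omega_r(x)+o(1)\big), \tag{6.2}$$
where $o(1)\to0$ as $L(r)/K(r)\to0$, uniformly in $Q$ and $x$.

Take any sequence of triples $(r,Q,x)$ with $L(r)/K(r)\to0$. Consider the symmetric Lévy processes $\widetilde X_t=r^{-1}(X_{2dt/K(r)}-X_0)$. Their covariance, with jumps truncated at $1$, is $2\,\mathrm{Id}$. For each $\eta>0$, their Lévy measure outside $B_\eta$ is $2dL(\eta r)/K(r)$, which tends to $0$ by (2.1). Thus $\widetilde X$ converges in law to $Z$. By Skorokhod's theorem we may assume almost sure locally uniform convergence.

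Start both processes at $(x-Q)/r$, and let $\widetilde\tau$ and $\tau^Z$ be their exit times from $\widetilde U=(U-Q)/r$. When the paths are $\eta$-close, both times lie between the exit times of $Z$ from $\{\operatorname{dist}(\cdot,\widetilde U^c)>\eta\}$ and from $\{\operatorname{dist}(\cdot,\widetilde U)<\eta\}$. The sets $\widetilde U\subset B_2$ satisfy a uniform exterior cone condition. So the difference of these two Brownian times tends to $0$ in probability as $\eta\to0$, uniformly in the set and the starting point.

Hence $\widetilde\tau-\tau^Z\to0$ in probability, and so does the difference of the exit positions. This gives $g(x)\le\omega_r(x)+o(1)$. Since the times $\tau^Z$ are uniformly integrable, it also gives
$$r^{-2}s_{2r}(x)\le\mathbb E\widetilde\tau+o(1)\le h(r)\mathbb E_x\tau_U+o(1).$$
Now (6.2) follows from (6.1).

*Step 2: self-improvement.* Given an integer $n$, take $x=A_{\rho_0}$ with $\rho_0=\vartheta\vartheta_02^{-n}r$. Then $\omega_r(x)\ge c(n)>0$. By (6.2) there is $\varepsilon_n>0$ such that $L(r)\le\varepsilon_nK(r)$ implies $s_{2r}(x)\le2C_1r^2\omega_r(x)$.

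Fix a small $R\ge r$ and put $m(\rho)=\rho^2/\omega_R(A_\rho)$. Summing (5.1) over $\rho=2^{-j}r$ gives
$$\sum_{j=0}^nm(2^{-j}r)\le C_2\,m(r)\qquad\text{if }L(r)\le\varepsilon_nK(r),$$
with $C_2$ independent of $n$. Fix $n\ge2C_2$ and $\varepsilon=\varepsilon_n$. For each such $r$ there is then $j\in\{1,\dots,n\}$ with $m(2^{-j}r)\le m(r)/2$.

Suppose $L\le\varepsilon K$ on $[\rho,R]$. Start from $R$ and repeat this step until reaching a radius $\rho'\in[2^{-n}\rho,\rho)$. At least $n^{-1}\log_2(R/\rho)$ steps are needed. Hence
$$m(\rho)\asymp m(\rho')\le(\rho/R)^{1/n}m(R)\asymp(\rho/R)^{1/n}R^2 .$$
This is (1.2) with $\gamma=2-1/n$. ∎

## 7. Consequences

For $d\ge2$, the positive classical harmonic function in a circular cone of half-angle $\theta$ that vanishes on its boundary is homogeneous of some degree $p(\theta)$. The degree is strictly decreasing in $\theta$. It equals $2$ at $\theta_d=\arccos(1/\sqrt d)$, where the function is $(d-1)y_d^2-|y'|^2$.

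Suppose each boundary point of a Lipschitz set is the vertex of an interior cone of fixed size and fixed half-angle $\theta>\theta_d$. The maximum principle and a Harnack chain then give (1.2) with $\gamma=p(\theta)$, so the set is subquadratic. This applies whenever $(d-1)\Lambda^2<1$, and in particular to bounded $C^1$ sets. For $d=1$, every Lipschitz set is subquadratic.

**Proof of Corollary C.** Part 1 follows from Theorems A and B, since a half-space is subquadratic. In part 2, (C$_1$) is vacuous and (G$_D$) says exactly that $D$ is subquadratic. Apply Theorem A and Proposition 6.1.

For part 3, suppose (J) holds and $K<aL$ at all small radii. Then (C$_a$) is vacuous. For any open $D$ and $f\in\mathcal H(D,Q,2r)$, Lemma 3.4 gives
$$f(x)\asymp\mathbb E_x\tau_{D\cap B(Q,r)}\,I_rf\qquad\text{on }D\cap B(Q,r/2).$$
So BHP holds in every open set, with $\vartheta=\frac12$ and a uniform constant.

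Conversely, let $d\ge2$ and suppose BHP holds in a cone $D$ of half-angle $\theta\le\theta_d$. Such a cone is κ-fat, Lipschitz and contained in a half-space. Theorem A gives (J) and (G$_D$). At the vertex, $\omega_r(A_\rho)\asymp(\rho/r)^{p(\theta)}$ with $p(\theta)\ge2$. If $K/L$ were unbounded near $0$, then by (2.1) there would be intervals $[\rho,r]$ with $r$ small and $r/\rho$ arbitrarily large on which $L\le\varepsilon K$. This contradicts (G$_D$).

Finally let $d=1$ and suppose BHP holds in all κ-fat sets. The half-line gives (J). Suppose $K/L$ is unbounded near $0$. Consider the κ-fat set $D=\mathbb R\setminus\bigcup_{k\ge2}[k,k+r_k/k]$, where $r_k\downarrow0$ and $r_k<1/10$. Let $f$ and $g$ be the probabilities of exiting $D\cap B(k,2r_k)$ into $[k+2r_k,\infty)$ and into $(-\infty,k-2r_k]$, respectively. Put $x=k+2r_k/k$ and $y=k-r_k/k$.

The proof of Lemma 2.2 gives $f(x)g(y)\ge c_k>0$, independently of $r_k$. Crossing the gap requires a jump of size at least $r_k/k$, so
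$$f(y)\lesssim L(r_k/k)/h(r_k)\le C_kL(r_k)/K(r_k).$$
Choosing $r_k$ so that $f(y)\le c_k/k$ contradicts BHP($D$). ∎

**Example: the endpoint $\alpha=2$ of [KSV].** Take the driftless complete subordinator with Lévy density $\int_2^\infty e^{-ts}s(\log s)^{-2}\,ds$. Its Laplace exponent is comparable to $\lambda/\log\lambda$ at infinity. By [KSV, Lemma 3.1], $\nu(r)\asymp r^{-d-2}\log^{-2}(1/r)$, and the proof of [KSV, Proposition 3.5] gives (J). Thus $K/L\asymp\log(1/r)$, and Corollary C(2) applies although the process is pure jump. In the plane, BHP holds in a polygon if and only if all its interior angles exceed $\pi/2$.
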